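\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[prop]{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\Leb}{\operatorname{Leb}}
\newcommand{\Fhat}{\widehat{\mathfrak F}}
\newcommand{\F}{\mathfrak F}
\newcommand{\hmu}{\hat\mu}

\begin{document}

\title[Non-statistical dynamics: a short proof]{Non-Statistical Dynamics in Doubly Intermittent Maps:\\ A Short Proof of the Classification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Coates and Luzzatto proved that a doubly intermittent full branch map either has a physical measure equivalent to Lebesgue, or has a physical measure on a repelling fixed point, or is non-statistical, and that two exponents decide which case occurs. We give a short and self-contained proof. Non-statistical behaviour is obtained by truncating a maximal function and integrating a single inequality. No distributional limit theorem, renewal estimate or second Borel--Cantelli lemma is needed, and the borderline exponent is not a special case of this argument.
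\end{abstract}

\maketitle

\section{Introduction}

This paper gives a new proof of the classification, due to Coates and Luzzatto \cite{CL}, of the statistical behaviour of the interval maps in the family $\Fhat$ of \cite{CLM}. We first describe the result, the idea of the proof and the earlier approaches. Section~\ref{sec:results} contains the definitions and the precise statements. In Section~\ref{sec:induced} we prove the facts we need about the induced map, and Sections~\ref{sec:one}--\ref{sec:three} treat the three cases of the classification.

\subsection{Overview of Results}

A map in $\Fhat$ has two increasing full branches on $[-1,1]$. Its fixed points $\pm1$ may be neutral, and its derivative may tend to zero or to infinity on either side of the discontinuity. The result we prove is Theorem A of \cite{CL}.

\begin{maintheorem}\label{thm:A}
There is a partition $\Fhat=\F\cup\F_\pm\cup\F_*$ into three non-empty sets such that

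\smallskip
1) maps in $\F$ have a physical measure equivalent to Lebesgue;

2) maps in $\F_\pm$ have a physical measure which is the Dirac mass at a repelling fixed point;

3) maps in $\F_*$ are non-statistical, and hence have no physical measure.
\end{maintheorem}

We prove it in its precise form, Theorems~\ref{thm:1}--\ref{thm:3} below, which includes the description of all accumulation points of the empirical measures in case 3). The density and persistence theorems of \cite{CL} are separate statements about perturbing the parameters, and we do not revisit them.

The main difficulty is case 3). One must show that a typical orbit has, infinitely often, spent almost all of its past on a prescribed side of the discontinuity. Let $S_n^+$ and $S_n^-$ count the visits to the right and left halves of the interval up to time $n$. It is enough to prove that, for every $M\ge 1$,
\[
h\coloneqq\sup_{n\ge0}\,(S_n^+-MS_n^-)
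\]
is infinite almost everywhere. Under the first return map $G$ to a suitable interval, $h$ satisfies a one-step recursion. Since $G$ preserves a probability measure, the bounded function $\min\{h,T\}-\min\{h\circ G,T\}$ has mean zero. If $h$ were finite, the recursion would make this mean positive for large $T$. The complete argument is the proof of Proposition~\ref{prop:key}.

Beyond basic analysis, we quote only Birkhoff's ergodic theorem, the Lebesgue density theorem and the first Borel--Cantelli lemma. In particular, no result of \cite{CL} or \cite{CLM} is assumed.

\subsection{Physical Measures}

\subsubsection{Definitions}
The \emph{empirical measures} of a point $x$ under a map $g$ are
\[
\mu_n(x)\coloneqq\frac1n\sum_{m=0}^{n-1}\delta_{g^m(x)}.
\]
As in \cite{CL}, a probability measure $\mu$ is called \emph{physical} (with full basin) if $\mu_n(x)\to\mu$ in the weak-star topology for Lebesgue almost every $x$. The map is \emph{non-statistical} if $\mu_n(x)$ diverges for Lebesgue almost every $x$.

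\subsubsection{Earlier proofs}
Case 1) was proved in \cite{CLM}, together with the Gibbs--Markov property of $G$ and sharp asymptotics for its return times. Starting from these, \cite{CL} obtains case 2) from the almost sure growth estimates of \cite{GHPZ} and a lemma of Sawyer. It obtains case 3) from a stable limit theorem for Gibbs--Markov maps \cite{Gou} and R\'enyi's version of the second Borel--Cantelli lemma.

The closest earlier work is that of Aaronson, Thaler and Zweim\"uller \cite{ATZ}, who proved divergence of occupation time ratios for maps with two neutral fixed points and no critical points. They deduce it from an abstract comparison of sums and maxima, which extends a theorem of Kesten \cite{Kes} to continued fraction mixing processes. Their proof combines renewal and second moment estimates for Darling--Kac sets with R\'enyi's lemma. More recently, the accumulation points of $\mu_n(x)$ have been determined for any finite number of equally sticky fixed points. Coates, Melbourne and Talebi \cite{CMT} use distributional limit theorems, and Coates and Schindler \cite{CS} use trimmed strong laws to reach the borderline exponent. These three papers contain finer results which we do not recover.

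\subsubsection{Sources of the present argument}
The recursion for $h$ is a form of Lindley's equation from queueing theory \cite{Lin,Loy}. Integrating such a recursion against an invariant measure is the idea of Garsia's proof of the maximal ergodic theorem \cite{Gar}. Truncated means are the classical way to compare two non-integrable variables \cite{Eri,ATZ}. Our contribution is to combine these into the proof of Proposition~\ref{prop:key}, which we have not seen elsewhere.

The other steps are economical versions of known arguments. The induced map and the comparison of consecutive branches in Lemma~\ref{lem:branches} come from \cite{CLM}. The distortion estimate and the construction of the invariant measure are classical, see \cite{Ren,Tha}. The growth bounds in Proposition~\ref{prop:dominant} are elementary cases of estimates such as those in \cite{GHPZ}. The passage from occupation times to accumulation points appears in \cite{ATZ,CL}.

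\section{Statement of Results}\label{sec:results}

\subsection{Doubly Intermittent Full Branch Maps}

Write $I=[-1,1]$, $I_-=[-1,0]$ and $I_+=[0,1]$. The family $\Fhat$ consists of the maps $g:I\to I$ satisfying three conditions.

\begin{description}
\item[(A0)] The branches $g_-\coloneqq g|_{(-1,0)}$ and $g_+\coloneqq g|_{(0,1)}$ are increasing $C^2$ diffeomorphisms onto $(-1,1)$, and the fixed points of $g$ are exactly $\pm1$.
\end{description}

Given $\iota>0$, put $U_{0-}=(-\iota,0]$, $U_{0+}=[0,\iota)$, $U_{-1}=g(U_{0+})$ and $U_{+1}=g(U_{0-})$, where $g(0)$ stands for the relevant one-sided limit.

\begin{description}
\item[(A1)] For some $\ell_1,\ell_2\ge0$ and $\iota,k_1,k_2,a_1,a_2,b_1,b_2>0$,
\[
g(x)=\begin{cases}
x+b_1(1+x)^{1+\ell_1}&\text{on }U_{-1},\\
1-a_1|x|^{k_1}&\text{on }U_{0-},\\
-1+a_2x^{k_2}&\text{on }U_{0+},\\
x-b_2(1-x)^{1+\ell_2}&\text{on }U_{+1}.
\end{cases}
\]
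When $\ell_1=0$, the first line is relaxed to: $g$ is $C^2$ and convex on $U_{-1}$, with $g'(-1)=1+b_1$. When $\ell_2=0$, the last line is relaxed to: $g$ is $C^2$ and concave on $U_{+1}$, with $g'(1)=1+b_2$. When $k_i=1$, the corresponding line is relaxed to: the branch is $C^2$ up to $0$, with derivative $a_i>1$ there.
\end{description}

For $n\ge1$ define the open intervals
\[
\Delta_0^-\coloneqq g_-^{-1}(0,1),\qquad
\Delta_0^+\coloneqq g_+^{-1}(-1,0),\qquad
\Delta_n^\pm\coloneqq g_\pm^{-1}(\Delta_{n-1}^\pm),\qquad
\delta_n^\pm\coloneqq g_\pm^{-1}(\Delta_{n-1}^\mp).
\]
Up to endpoints, the $\Delta_n^\pm$ partition $I_\pm$ and move monotonically towards $\pm1$, while the $\delta_n^\pm$ partition $\Delta_0^\pm$ and move monotonically towards $0$. Let $n_\pm\coloneqq\min\{n\ge1:\delta_n^\pm\subset U_{0\pm}\}$, except that $n_-\coloneqq\infty$ if $k_1=1$ and $n_+\coloneqq\infty$ if $k_2=1$.

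\begin{description}
\item[(A2)] For some $\lambda>1$ we have $(g^n)'>\lambda$ on $\delta_n^\pm$ for all integers $1\le n\le n_\pm$.
\end{description}

\begin{rem}\label{rem:conventions}
We have made the conventions of \cite{CL,CLM} explicit in the degenerate cases. The condition for $\ell_2=0$ is the mirror image of that for $\ell_1=0$. We keep the inequality for $n=1$ in (A2) even if $\Delta_0^\pm\subset U_{0\pm}$. For $k_i=1$, a case not worked out in \cite{CLM}, we understand smoothness to hold up to $0$ and (A2) to hold for every $n$. Some such reading is necessary: with no constraint on $g'$ inside $U_{0\pm}$, a local change of $g$ could make a periodic orbit attracting.

These conventions are used only to prove Proposition~\ref{prop:induced}. That proposition is weaker than the Gibbs--Markov property and tail asymptotics on which \cite{CL} relies. Our proof therefore covers every map covered there, however the degenerate cases are read.
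\end{rem}

\subsection{Physical measures and non-statistical dynamics}

The behaviour of $g$ is governed by the exponents
\[
\beta^-\coloneqq\ell_1k_2,\qquad\beta^+\coloneqq\ell_2k_1,\qquad\beta\coloneqq\max\{\beta^-,\beta^+\},
\]
and the partition in Theorem~\ref{thm:A} is
\[
\F\coloneqq\{\beta<1\},\qquad
\F_\pm\coloneqq\{\beta\ge1,\ \beta^-\ne\beta^+\},\qquad
\F_*\coloneqq\{\beta^-=\beta^+\ge1\}.
\]
For $p\in[0,1]$ let $\nu_p\coloneqq p\delta_1+(1-p)\delta_{-1}$.

\begin{thm}\label{thm:1}
Every $g\in\F$ has a physical measure equivalent to Lebesgue.
\end{thm}

\begin{thm}\label{thm:2}
Let $g\in\F_\pm$. Then $\delta_{-1}$ is physical if $\beta^->\beta^+$, and $\delta_1$ is physical if $\beta^+>\beta^-$.
\end{thm}

\begin{thm}\label{thm:3}
Let $g\in\F_*$. For Lebesgue almost every $x$, the accumulation points of $\mu_n(x)$ are exactly the measures $\nu_p$, $p\in[0,1]$. In particular, $g$ is non-statistical.
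\end{thm}

These imply Theorem~\ref{thm:A} once we know that the three sets are non-empty. For $\ell_1,\ell_2>0$, let $g(x)=x+(1+x)^{1+\ell_1}$ for $x<0$ and $g(x)=x-(1-x)^{1+\ell_2}$ for $x>0$. Then $g'\ge1$ everywhere and $\inf_{\Delta_0^\pm}g'>1$, so $g\in\Fhat$ with $k_1=k_2=1$. The choices $(\ell_1,\ell_2)=(\frac12,\frac12)$, $(2,1)$ and $(1,1)$ give maps in $\F$, $\F_\pm$ and $\F_*$ respectively.

\section{The Induced Map}\label{sec:induced}

We write $A\lesssim B$ if $A/B$ is bounded above by a constant depending only on $g$, and $A\approx B$ if $A\lesssim B\lesssim A$. The countably many points whose orbits meet $\{-1,0,1\}$ are ignored throughout.

\subsection{Topological construction}

The map $g^n:\delta_n^\pm\to\Delta_0^\mp$ is a diffeomorphism. Denote its inverse by $\psi_n^\pm$. The intervals $\delta_{i,j}\coloneqq\psi_i^-(\delta_j^+)$, $i,j\ge1$, partition $\Delta_0\coloneqq\Delta_0^-$. For $x\in\delta_{i,j}$, the points $g(x),\dots,g^{i+j}(x)$ lie successively in
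\begin{equation}\label{eq:itinerary}
\Delta_{i-1}^+,\ \dots,\ \Delta_0^+,\ \Delta_{j-1}^-,\ \dots,\ \Delta_0^-.
\end{equation}
Hence the first return map $G:\Delta_0\to\Delta_0$ equals $g^{i+j}$ on $\delta_{i,j}$, and its inverse branches are $\psi_i^-\circ\psi_j^+$.

We will use two reductions. First, every orbit enters $\Delta_0$, preimages of null sets are null, and $\mu_n(x)-\mu_n(g(x))\to0$. So it suffices to prove Theorems~\ref{thm:1}--\ref{thm:3} for almost every $x\in\Delta_0$. Second, the reflected map $x\mapsto-g(-x)$ also belongs to $\Fhat$, with $\beta^-$ and $\beta^+$ exchanged. So every statement about one side has a mirror version for the other.

\subsection{Inducing Times}

On $\delta_{i,j}$ set $\tau^+\coloneqq i$, $\tau^-\coloneqq j$ and $\tau\coloneqq i+j$. Let
\[
\tau_k^\pm\coloneqq\sum_{m=0}^{k-1}\tau^\pm\circ G^m,\qquad\tau_k\coloneqq\tau_k^++\tau_k^-.
\]
Thus $\tau_k$ is the time of the $k$th return, and $\tau_k^\pm$ of the iterates $1,\dots,\tau_k$ lie in $I_\pm$. The next proposition contains all the estimates on $g$ used in the later sections.

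\begin{prop}\label{prop:induced}
The map $G$ has an ergodic invariant probability measure $\hmu$, equivalent to Lebesgue measure on $\Delta_0$, with the following properties.

\smallskip
\noindent\textup{(a)} There is $C\ge1$ such that, for every measurable $B\subset\Delta_0$ and every $\varphi\ge0$ which is constant on each $\delta_{i,j}$,
\begin{equation}\label{eq:indep}
C^{-1}\hmu(B)\int\varphi\,d\hmu\le\int_{G^{-1}B}\varphi\,d\hmu\le C\hmu(B)\int\varphi\,d\hmu.
\end{equation}
\textup{(b)} If $\beta^\pm>0$, then $\hmu(\tau^\pm>t)\approx t^{-1/\beta^\pm}$ for $t\ge1$. If $\beta^\pm=0$, then $\hmu(\tau^\pm>t)$ decays exponentially.
\end{prop}

By (b), for $\gamma>0$ the function $(\tau^\pm)^{1/\gamma}$ is integrable if and only if $\gamma>\beta^\pm$. In particular, by the ergodic theorem for non-negative functions, almost everywhere
\begin{equation}\label{eq:birkhoff}
\frac{\tau_k^\pm}{k}\to\int\tau^\pm\,d\hmu,\quad\text{and this limit is finite if and only if }\beta^\pm<1.
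\end{equation}

\subsection{Proof of Proposition \ref{prop:induced}}

\begin{lem}\label{lem:branches}
There is $D>0$ such that every $\psi=\psi_n^\pm$ satisfies $\psi'\le\lambda^{-1}$ and $|\psi''/\psi'|\le D$. Moreover, $\sum_{j>n}|\delta_j^\pm|\approx n^{-1/\beta^\mp}$ for $n\ge1$ if $\beta^\mp>0$, and this sum decays exponentially if $\beta^\mp=0$.
\end{lem}

\begin{proof}
By symmetry we consider only $\psi_n\coloneqq\psi_n^+$. In the coordinate $y=1+x$ on $I_-$, the inverse branches of $g$ are
\[
u(y)\coloneqq1+g_-^{-1}(y-1),\qquad v(y)\coloneqq g_+^{-1}(y-1),\qquad y\in(0,1].
\]
Let $\theta\coloneqq\ell_1$ if $\ell_1>0$, and $\theta\coloneqq1$ otherwise. By (A1) near $0$, and by compactness away from $0$,
\begin{equation}\label{eq:local}
u(y)\approx y,\qquad v(y)\approx y^{1/k_2},\qquad
\Big|\frac{u''(y)}{u'(y)}\Big|\lesssim y^{\theta-1},\qquad
\Big|\frac{v''(y)}{v'(y)}\Big|\lesssim\frac1y.
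\end{equation}
Put $y_m\coloneqq u^m(1)$, so that $y_m\downarrow0$, and $J_m\coloneqq(y_{m+1},y_m)=1+\Delta_m^-$. Then $\psi_n=v\circ u^{n-1}$ on $J_0$, and $y\approx y_m$ for $y\in J_m$.

\emph{Contraction.} For $n\le n_+$, the bound $\psi_n'\le\lambda^{-1}$ is (A2). Suppose that $n\ge n_+$, so that $k_2\ne1$. Take $s\in J_0$ and put $y=u^{n-1}(s)$. Then $v(y)\in\delta_n^+\subset U_{0+}$. Hence, on $(0,y]$, the function $v$ is a multiple of the power $1/k_2$ and $u$ is concave. Concavity gives $u'(y)\le u(y)/y$, so
\[
\frac{\psi_{n+1}'(s)}{\psi_n'(s)}
=\Big(\frac{u(y)}{y}\Big)^{1/k_2-1}u'(y)
\le\Big(\frac{u(y)}{y}\Big)^{1/k_2}<1.
\]
The bound follows for all $n$ by induction.

\emph{Distortion.} Let $R_m\coloneqq(u^m)''/(u^m)'$. The chain rule and \eqref{eq:local} give, on $J_0$,
\begin{equation}\label{eq:R}
|R_m|\lesssim\sum_{j<m}y_j^{\theta-1}(u^j)'.
\end{equation}
Therefore
\[
\int_{J_0}|R_m|\lesssim\sum_{j\ge0}y_j^{\theta-1}|J_j|\approx\int_0^1y^{\theta-1}\,dy<\infty.
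\]
So $\log(u^m)'$ has uniformly bounded oscillation on $J_0$, and $(u^m)'\approx|J_m|$ there. Substituting this into \eqref{eq:R} gives $|R_m|\lesssim1$. Consequently
\[
\Big|\frac{\psi_{m+1}''}{\psi_{m+1}'}\Big|
\le\Big|\frac{v''}{v'}\circ u^m\Big|\,(u^m)'+|R_m|
\lesssim\frac{|J_m|}{y_m}+1\le2.
\]

\emph{Lengths.} We have $\sum_{j>n}|\delta_j^+|=v(y_n)\approx y_n^{1/k_2}$. If $\ell_1>0$, then $y_n=y_{n+1}(1+b_1y_{n+1}^{\ell_1})$ for large $n$. Hence $y_{n+1}^{-\ell_1}-y_n^{-\ell_1}\to b_1\ell_1$, and $y_n\approx n^{-1/\ell_1}$. If $\ell_1=0$, then $y_{n+1}/y_n\to1/(1+b_1)<1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:induced}]
An inverse branch $\psi$ of $G^n$ is a composition of $2n$ of the maps in Lemma~\ref{lem:branches}. So $\psi'\le\lambda^{-2n}$ and $|\psi''/\psi'|\le D/(1-\lambda^{-1})$. For the cylinder $\omega=\psi(\Delta_0)$ and any measurable $B\subset\Delta_0$, this yields
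\begin{equation}\label{eq:cyl}
\Leb(\omega\cap G^{-n}B)\approx\Leb(\omega)\Leb(B).
\end{equation}
Summing over $\omega$ gives $\Leb(G^{-n}B)\approx\Leb(B)$. Thus the Ces\`aro averages of the push-forwards of normalized Lebesgue measure on $\Delta_0$ have densities uniformly bounded above and below. Any weak-star limit point of these densities in $L^\infty$ defines an invariant probability measure $\hmu\approx\Leb$.

If $B=G^{-1}B$ has positive measure, then by \eqref{eq:cyl} it fills a definite proportion of every cylinder. The cylinders containing a given point are intervals shrinking to that point. So the complement of $B$ is null by the Lebesgue density theorem, and $\hmu$ is ergodic.

Part (a) follows from \eqref{eq:cyl} with $n=1$ by summing over the $\delta_{i,j}$. For (b), the distortion bound for $\psi_i^-$ gives $|\delta_{i,j}|\approx|\delta_i^-||\delta_j^+|$. Hence $\hmu(\tau^+>n)\approx\sum_{i>n}|\delta_i^-|$ and $\hmu(\tau^->n)\approx\sum_{j>n}|\delta_j^+|$, and Lemma~\ref{lem:branches} applies.
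\end{proof}

\section{Proof of Theorem \ref{thm:1}}\label{sec:one}

If $\beta<1$, then $\tau$ is integrable, and we can define a probability measure by
\[
\mu\coloneqq\frac1{\int\tau\,d\hmu}\sum_{m\ge1}g_*^m\big(\hmu|_{\{\tau\ge m\}}\big).
\]
It is absolutely continuous because preimages of null sets are null. Its density is positive almost everywhere, since $\tau\ge2$ and the maps $g:\delta_{j+1}^-\to\Delta_j^+$ and $g^2:\delta_{1,j+1}\to\Delta_j^-$ are diffeomorphisms for all $j\ge0$.

Let $\varphi$ be continuous on $I$. The ergodic theorem for $G$, applied to the integrable functions $\sum_{m=1}^{\tau}\varphi\circ g^m$ and $\tau$, gives almost everywhere
\[
\frac1{\tau_k}\sum_{m=1}^{\tau_k}\varphi\circ g^m\to\int\varphi\,d\mu
\qquad\text{and}\qquad\frac{\tau_{k+1}}{\tau_k}\to1.
\]
As $\varphi$ is bounded, the second limit extends the first from the times $\tau_k$ to all times. Letting $\varphi$ range over a countable dense set, we obtain $\mu_n(x)\to\mu$ for almost every $x\in\Delta_0$.\qed

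\section{Proof of Theorem \ref{thm:2}}\label{sec:two}

For $x\in I$ put
\[
S_n^\pm(x)\coloneqq\#\{1\le m\le n:g^m(x)\in I_\pm\},\qquad p_n(x)\coloneqq S_n^+(x)/n.
\]
We first reduce the study of $\mu_n(x)$ to that of the numbers $p_n(x)$. We then show that, for $g\in\F_\pm$, these converge to $0$ or to $1$.

\subsection{Statistics of orbits near the fixed points}

\begin{lem}\label{lem:reduce}
If $\beta\ge1$, then $\mu_n(x)-\nu_{p_n(x)}\to0$ weak-star for almost every $x\in\Delta_0$.
\end{lem}

\begin{proof}
By \eqref{eq:birkhoff} we may assume that $\tau_k(x)/k\to\infty$. Given a continuous $\varphi$ and $\eps>0$, choose $N$ such that $|\varphi-\varphi(\pm1)|<\eps$ on $\Delta_j^\pm$ for all $j\ge N$. By \eqref{eq:itinerary}, each excursion from $\Delta_0$ has at most $2N$ iterates in the remaining intervals $\Delta_j^\pm$, $j<N$. Hence, for $\tau_k\le n<\tau_{k+1}$,
\[
\Big|\frac1n\sum_{m=1}^n\varphi(g^m(x))-\int\varphi\,d\nu_{p_n(x)}\Big|\le\eps+4N\|\varphi\|_\infty\frac{k+1}{\tau_k}.
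\]
The last term tends to zero and $\eps$ is arbitrary.
\end{proof}

\subsection{Statistics of orbits in $I_-$ and $I_+$}

\begin{prop}\label{prop:dominant}
If $\beta^-\ge1$ and $\beta^->\beta^+$, then $\tau_{k+1}^+/\tau_k^-\to0$ almost everywhere.
\end{prop}

\begin{proof}
If $\beta^+<1$, this is immediate from \eqref{eq:birkhoff}. Otherwise choose $\gamma,\gamma'$ with $1\le\beta^+<\gamma<\gamma'<\beta^-$. The function $t\mapsto t^{1/\gamma}$ is subadditive and $(\tau^+)^{1/\gamma}$ is integrable. So, almost everywhere,
\[
(\tau_{k+1}^+)^{1/\gamma}\le\sum_{m=0}^{k}(\tau^+)^{1/\gamma}\circ G^m=O(k),
\]
that is, $\tau_{k+1}^+=O(k^\gamma)$.

To bound $\tau_k^-$ from below, fix $t\ge1$ and let $E_k\coloneqq\{\tau^-\circ G^m\le t\text{ for }0\le m<k\}$. Since $E_{k+1}=G^{-1}E_k\setminus\{\tau^->t\}$, invariance and \eqref{eq:indep} give
\[
\hmu(E_{k+1})\le\big(1-C^{-1}\hmu(\tau^->t)\big)\,\hmu(E_k).
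\]
Thus $\hmu(\tau_k^-\le t)\le\hmu(E_k)\le\exp(-ckt^{-1/\beta^-})$, with $c>0$ independent of $k$ and $t$. For $t=k^{\gamma'}$ these bounds are summable in $k$. By the first Borel--Cantelli lemma, almost every point satisfies $\tau_k^->k^{\gamma'}$ for all large $k$. As $\gamma'>\gamma$, the result follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:2}]
By symmetry we may assume that $\beta^->\beta^+$. For $\tau_k\le n<\tau_{k+1}$ we have $p_n\le\tau_{k+1}^+/\tau_k^-$. So $p_n\to0$ almost everywhere on $\Delta_0$, and Lemma~\ref{lem:reduce} gives $\mu_n(x)\to\nu_0=\delta_{-1}$.
\end{proof}

\section{Proof of Theorem \ref{thm:3}}\label{sec:three}

Throughout this section $\beta^+=\beta^-\ge1$. We write $a\wedge b\coloneqq\min\{a,b\}$.

\subsection{The maximal function}

Consider the truncated means
\[
w^\pm(T)\coloneqq\int(\tau^\pm\wedge T)\,d\hmu=\int_0^T\hmu(\tau^\pm>t)\,dt.
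\]
By Proposition~\ref{prop:induced}(b), there is a constant $C'$ such that
\begin{equation}\label{eq:w}
w^-(T)\le C'w^+(T)\quad\text{for all }T>0,\qquad\text{and}\qquad w^+(T)\to\infty\quad\text{as }T\to\infty.
\end{equation}

\begin{prop}\label{prop:key}
For almost every $x\in\Delta_0$ we have $\limsup_{n\to\infty}p_n(x)=1$.
\end{prop}

\begin{proof}
Fix an integer $M\ge1$ and define $h:\Delta_0\to[0,\infty]$ by
\[
h\coloneqq\sup_{n\ge0}\,(S_n^+-MS_n^-).
\]
By \eqref{eq:itinerary}, the orbit first makes $\tau^+$ steps in $I_+$, then makes $\tau^-$ steps in $I_-$, and then continues as the orbit of $G(x)$. Separating the times $n\le\tau$ from the times $n\ge\tau$, we find
\begin{equation}\label{eq:lindley}
h=\max\{\tau^+,\ \tau^+-M\tau^-+h\circ G\}.
\end{equation}
In particular, the set $\{h=\infty\}$ is $G$-invariant.

For $K,T>0$ we claim that
\begin{equation}\label{eq:pointwise}
h\wedge T-(h\circ G)\wedge T\ \ge\
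\begin{cases}
\tau^+\wedge T-K&\text{where }h\circ G\le K,\\
-M(\tau^-\wedge T)&\text{where }h\circ G>K.
\end{cases}
\end{equation}
The first bound holds because $h\ge\tau^+$. For the second, the left side is at least $-M\tau^-$ because $h\ge h\circ G-M\tau^-$, and it is at least $-T\ge-MT$ because $h\ge0$.

Since $h\wedge T$ is bounded and $\hmu$ is invariant, the left side of \eqref{eq:pointwise} has integral zero. Integrating the right side with the help of \eqref{eq:indep}, we obtain
\[
C^{-1}\,\hmu(h\le K)\,w^+(T)\ \le\ K+CM\,\hmu(h>K)\,w^-(T).
\]
Divide by $w^+(T)$, let $T\to\infty$ using \eqref{eq:w}, and then let $K\to\infty$. The result is
\[
\hmu(h<\infty)\le C^2C'M\,\hmu(h=\infty).
\]
So $\hmu(h=\infty)>0$, and by ergodicity $h=\infty$ almost everywhere.

Wherever $h=\infty$ we have $S_n^+>MS_n^-$, that is $p_n>M/(M+1)$, for infinitely many $n$. Since $M$ was an arbitrary positive integer, the proposition follows.
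\end{proof}

\begin{rem}
The tails of $\tau^\pm$ enter this proof only through \eqref{eq:w}. The rate at which $w^+$ diverges is irrelevant, which is why $\beta=1$ and $\beta>1$ are handled together. The only independence property used is the one-step bound \eqref{eq:indep}.
\end{rem}

\subsection{The accumulation points of $\mu_n(x)$}

\begin{proof}[Proof of Theorem \ref{thm:3}]
The value of $\limsup p_n$ is constant along orbits, so Proposition~\ref{prop:key} holds for almost every $x\in I$. Applied to the reflected map, it gives $\liminf p_n(x)=0$ for almost every $x\in I$. Since $|p_{n+1}-p_n|\le1/n$, the sequence $p_n(x)$ then accumulates at every point of $[0,1]$. By Lemma~\ref{lem:reduce}, for almost every $x\in\Delta_0$, and hence for almost every $x\in I$, the set of accumulation points of $\mu_n(x)$ is $\{\nu_p:p\in[0,1]\}$.
\end{proof}

\end{document}
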